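# Optimal Inapproximability of Morse Matching on Triangulated Spheres and Balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Optimal Morse Matching (OMM) is the problem of finding a discrete gradient vector field with as few critical simplices as possible. The known inapproximability results for OMM, like the hardness results for collapsibility, use singular complexes, whereas many applications concern manifolds. We show that for every $d\ge3$ there is a $\delta>0$ for which it is NP-hard to distinguish two kinds of triangulated $d$-spheres with $n$ simplices: those having a Morse matching with two critical simplices, and those on which every Morse matching has at least $\delta n$. Consequently, collapsibility of triangulated $d$-balls and local constructibility of $3$-spheres are NP-complete. Moreover, on every fixed closed PL manifold of dimension at least $3$, the trivial approximation ratio $O(n)$ is best possible unless P = NP. The previous lower bound was $n^{1-\varepsilon}$, for arbitrary complexes.

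**Keywords:** Discrete Morse theory, Optimal Morse Matching, collapsibility, triangulated manifolds, hardness of approximation.

## 1 Introduction

Discrete Morse theory [14] shrinks a complex by cancelling simplices in pairs. Only the unpaired, or *critical*, simplices survive as cells. On a closed surface the best pairing can be found in linear time [17]. On manifolds of higher dimension, random greedy pairings often turn out to be optimal [7], and they are used to recognize spheres [20]. This suggests that manifold structure might make the problem easier. We show that, for polynomial-time algorithms in the worst case, it does not help.

The admissible pairings are the *Morse matchings*: matchings in the Hasse diagram whose reversal leaves the diagram acyclic. We write $\mu(X)$ for the optimum of the following problem.

> **Problem 1. Optimal Morse Matching (OMM)**
> **Input:** A simplicial complex $X$ with $n$ simplices.
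> **Task:** Find a Morse matching on $X$.
> **Optimize:** Minimize the number of critical simplices.

Joswig and Pfetsch [16] proved that OMM is NP-hard and asked how well it can be approximated. Bauer and Rathod [3] excluded the ratio $n^{1-\varepsilon}$ for complexes of dimension at least $3$. They later gave an $O(n/\log n)$-approximation for $2$-complexes and noted that no such algorithm is known in higher dimensions [4]. Deciding whether $\mu(X)=1$, that is, whether $X$ is collapsible, is NP-complete by a theorem of Tancer [23]. Paták and Tancer [21] extended this to $3$-complexes embeddable in $\mathbb R^3$. They also proved that shellability is hard for balls, but their hard instances for collapsibility are not manifolds.

Algorithms for manifolds have mostly been studied through treewidth. Burton, Lewiner, Paixão and Spreer [9] gave a fixed-parameter algorithm for $3$-manifolds; they also record NP-hardness there when the number of critical simplices is part of the input. Philip and Vågset [22] determined the optimal dependence on treewidth for general complexes, and asked whether manifolds admit faster algorithms. Behind this lies a more basic question. If the input is known to be a sphere, can one find a good Morse matching in polynomial time whenever one exists? To our knowledge, even the complexity of deciding $\mu=2$ for $3$-spheres, or collapsibility for $3$-balls, has been open.

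**Remark 2.** Spheres, balls and manifolds are connected and PL. They are simplicial complexes unless we call them CW complexes. When a problem is restricted to spheres or balls, the topological type is a promise on the input.

### 1.1 Contributions

**Optimality.** For every $d\ge3$, it is NP-hard to distinguish $d$-spheres with $\mu=2$ from $d$-spheres with $\mu\ge\delta n$, where $\delta>0$ depends only on $d$ (Theorem 13). The empty matching has approximation ratio at most $n$, so this is optimal up to a constant factor. The bound is new even for arbitrary complexes.

**Recognition.** Collapsibility is NP-complete for $d$-balls, for every $d\ge3$. So is recognition of the locally constructible $3$-spheres of Durhuus and Jonsson [12] (Corollary 17).

**Conceptual.** The edges that a Morse matching pairs with vertices form a forest. We show that any prescribed edges can in effect be forced into this forest, by taking connected sums with one fixed sphere, which we call a *pin* (Theorem 12). Given pins, the gadgets of the reduction are joins of short cycles and can be checked by hand. Pins rest on the knot-theoretic obstructions developed in [18, 8, 5].

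## 2 Preliminaries

### 2.1 Hardness of approximation

We reduce from a form of satisfiability that is essentially the constraint graph satisfiability problem of Hearn and Demaine [15].

> **Problem 3. Edge Assignment**
> **Input:** A graph $\Gamma$ whose vertices are *clauses*, of degree $2$ or $3$, and *variables*, of degree $3$. The edges at each variable are divided into a *pair* and a *single*.
> **Task:** Give each edge to one of its ends. A clause is satisfied if it holds an edge. A variable is satisfied if it holds its single or both edges of its pair.
> **Optimize:** Minimize the number of unsatisfied vertices. The minimum is $\operatorname{unsat}(\Gamma)$.

**Theorem 4** (Feige [13]). *Consider CNF formulas in which every clause has exactly three distinct variables and every variable occurs in exactly five clauses. For some $\varepsilon_0>0$, it is NP-hard to distinguish satisfiable formulas from those in which every assignment falsifies at least an $\varepsilon_0$-fraction of the clauses.*

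**Lemma 5.** *For some $\varepsilon>0$, it is NP-hard to distinguish $\operatorname{unsat}(\Gamma)=0$ from $\operatorname{unsat}(\Gamma)\ge\varepsilon m$, where $\Gamma$ has $m$ vertices and every edge joins a variable to a clause. Subdividing edges by new clause vertices does not change $\operatorname{unsat}(\Gamma)$.*

*Proof.* Take a formula as in Theorem 4, with $c$ clauses. Replace each variable by five copies, one per occurrence, and add a cycle of five implications between the copies. Let $\Gamma$ be the incidence graph, so $m=7c$. The pair of a copy consists of its two occurrences of equal sign.

Given a satisfying assignment, give true occurrences to clauses and false ones to variables. This satisfies every vertex. Conversely, suppose that $t$ vertices are unsatisfied. Each satisfied copy holds all occurrences of one of its literals; make that literal false. If the five copies and five implications of a variable are satisfied, the copies agree. So at most $5t$ original clauses are false, and we may take $\varepsilon=\varepsilon_0/35$.

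An assignment extends to a subdivided edge by directing the whole path towards the holder. Conversely, if both ends of the path hold their end edges, then some inner vertex holds nothing. Give the original edge to either end and charge the possible loss to that inner vertex. ∎

### 2.2 Discrete Morse theory

**Collapses.** Complexes are finite and connected, and CW complexes are regular. We write $f_0(X)$ for the number of vertices, $*$ for the join, and $X\searrow Z$ if $X$ collapses onto $Z$. Deleting the interior of a top-dimensional cell $\varphi$ gives $X-\varphi$. *Stacking* replaces a facet by the cone over its boundary.

A collapse can be reordered by decreasing dimension. Hence a collapsible complex collapses onto any of its vertices. Peeling off leaves gives the following fact.

$(\ast)$ *If collapsible complexes are glued to a tree, each along a different single edge, the result is collapsible.*

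A pseudomanifold is *endo-collapsible* if it collapses onto its boundary after one top cell is deleted. The choice of this cell is irrelevant, because the top cells are removed along a spanning tree of the dual graph, which can be rooted anywhere. Likewise, a sphere has $\mu(X)=2$ if and only if $X-\varphi$ is collapsible for one, equivalently every, facet $\varphi$. For $3$-spheres this is equivalent to local constructibility [8].

**Theorem 6** (known results).

- (a) *Some $3$-sphere has $\mu>2$* [8].
- (b) *Every sphere has an iterated barycentric subdivision isomorphic to the boundary of a convex polytope* [1].
- (c) *Some collapsible $3$-ball has an interior edge whose ends lie on the boundary and which, together with a boundary path, forms a trefoil knot* ([19]; an explicit example is $B_{12,38}$ in [6]).
- (d) *Boundaries of polytopes and pulling triangulations of polytopes are shellable* [25, 11]. *Shellable spheres have $\mu=2$* [10], *and shellable balls are endo-collapsible* [5].

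**Lemma 7.** *Let $Y'$ be a subdivision of a CW complex $Y$ in which every cell becomes an endo-collapsible ball, and let $Z'$ be the induced subdivision of a subcomplex $Z$. If $Y\searrow Z$, then $Y'\searrow Z'$. The same holds with one top cell deleted from $Y$ and one of its pieces deleted from $Y'$.*

*Proof.* To imitate the removal of a cell $\tau$ through a free face $\rho$, remove one top piece of $\rho$ together with the adjacent top piece of $\tau$. Then collapse the rest of the interior of $\tau$, followed by that of $\rho$. The deletion of a cell is imitated directly by endo-collapsibility. ∎

The lemma applies to pulling triangulations, and to cutting each convex cell by at most one hyperplane.

## 3 Pinning edges

Our lower bounds concern only critical edges. We first describe these by a spreading process, and then show how to control its starting set.

### 3.1 From matchings to spreading sets

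Let $S$ be a set of edges of a CW complex $X$, called *seeds*. Initially the seeds are *known*. Whenever all but one of the edges of a $2$-cell are known, the last one becomes known. We say that $S$ *spreads* if every edge eventually becomes known. For clique complexes this is weak triangle saturation, whose relation to collapsibility was used by Tancer and Tyomkyn [24].

A step never joins two components of the known graph, so a spreading set contains a spanning tree. Define the *excess* of a spreading set $S$, and of $X$ relative to a forest $F$, by
$$\operatorname{ex}(S)=|S|-f_0(X)+1\ge0,\qquad \operatorname{ex}(X,F)=\min\{\operatorname{ex}(S): S\supseteq F\text{ spreads}\}.$$
Put $\operatorname{ex}(X)=\operatorname{ex}(X,\emptyset)$. A *spreading tree* is a spreading set of excess $0$.

**Lemma 8** (Matchings vs. spreading sets).

- (a) *Every Morse matching on $X$ has at least $\operatorname{ex}(X)$ critical edges.*
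- (b) *Let $T$ be a spreading tree of a CW $3$-sphere $X$. There is a $2$-complex $C$ containing all edges of $X$ such that $X-\varphi\searrow C\searrow T$ for every $3$-cell $\varphi$.*

*Proof.* (a) By acyclicity, the edges not matched with $2$-cells form a spreading set. At most $f_0-1$ of them are matched with vertices, and the others are critical.

(b) Let $C$ consist of the $1$-skeleton and the $2$-cells used in one run of the process. Reversing the run gives $C\searrow T$. By Alexander duality the complement of $C$ is connected, so the unused $2$-cells connect the dual graph. If $f_i$ counts the $i$-cells, there are $f_2-(f_1-f_0+1)=f_3-1$ unused $2$-cells. They therefore form a dual spanning tree, along which $X-\varphi$ collapses onto $C$. ∎

**Lemma 9** (Maps and subdivisions).

- (a) *Let $\pi:X'\to X$ be a simplicial map that is surjective on edges. If $S$ spreads in $X'$, then the nondegenerate edges of $\pi(S)$ spread in $X$.*
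- (b) *The following operations preserve the existence of a spreading tree $T$: subdividing an edge; splitting a $2$-cell by an edge; splitting a $3$-cell by a $2$-cell; replacing a $3$-cell by the cone over its boundary. When an edge outside $T$ is subdivided, either half may be added to $T$. For a cone, any one new edge may be added.*

*Proof.* (a) Follow the process through $\pi$. If a triangle degenerates, the image of its last edge is a vertex or the image of another of its edges.

(b) If a seed is subdivided, seed both halves. If another edge is subdivided, seed one half and let the other play the role of the old edge. If all but one of the old edges of a split $2$-cell are known, then one piece gives the chord and the other gives the last edge. Splitting a $3$-cell creates no edges. In a cone over a known connected graph, one edge at the apex gives all the others. ∎

In dimension $3$, stellar subdivisions of edges, stackings and barycentric subdivisions are compositions of the operations in (b).

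**Lemma 10** (Connected sums). *Let $X$ be the connected sum of $d$-manifolds $X_1,X_2$ along a facet $\varphi$, where $d\ge3$. Let $e$ be an edge of $\varphi$, and let $S$ spread in $X$. There are spreading sets $S_i$ of $X_i$, containing all edges of $S$ that lie in $X_i$ but not in $\varphi$, such that*
$$e\in S_1\cup S_2\qquad\text{and}\qquad\operatorname{ex}(S_1)+\operatorname{ex}(S_2)\le\operatorname{ex}(S).$$

*Proof.* Run the process in $X$, revealing the seeds one at a time and using a triangle of $\varphi$ whenever possible. Before every other step, the known edges of $\varphi$ form disjoint cliques. Exactly $d$ steps merge two cliques. Give a merge type $0$ if it reveals a seed, and type $i$ if it uses a triangle of $X_i$. Represent each merge by an edge between the two cliques, choosing $e$ when possible. Then $e$ represents one merge.

Let $S_i$ consist of the seeds in $X_i$ outside $\varphi$ and the representatives of the merges of type other than $i$. This set reproduces the run inside $X_i$, so it spreads. We have $|S_1|+|S_2|\le|S|+d$ and $f_0(X_1)+f_0(X_2)=f_0(X)+d+1$, which gives the inequality. ∎

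### 3.2 Pins

A *pin* is a sphere $G$ with $\mu(G)=2$, together with an edge that lies in no spreading tree of $G$.

**Theorem 11.** *Pins exist in every dimension $d\ge3$.*

*Proof for $d=3$.* By Theorem 6(a) and Lemma 8(b), some $3$-sphere has no spreading tree. By Theorem 6(b,d) and Lemma 8(a), a sequence of stellar subdivisions turns it into a sphere that has one. Let $G$ be the first sphere in this sequence with a spreading tree. Then $\mu(G)=2$.

The sphere $G$ arises from its predecessor $G^-$ by subdividing a simplex $\sigma$ at a new vertex $x$. Choose a vertex $u$ of $\sigma$. Sending $x$ to $u$ defines a simplicial surjection $G\to G^-$. By Lemma 9(a), a spreading tree containing $xu$ would map to a spreading tree of $G^-$. So $(G,xu)$ is a pin. ∎

The case $d\ge4$ is proved in Appendix B. For each $d$ we fix one pin, which is a complex of constant size.

**Theorem 12** (Pinning). *Fix $d\ge3$. Given a $d$-sphere $X$ with $n$ simplices and a forest $F$ of its edges, one can construct in polynomial time a $d$-sphere $X^F$ with $O(n)$ simplices such that:*

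1. *$\operatorname{ex}(X^F)\ge\operatorname{ex}(X,F)$;*
2. *if $X$ minus a facet collapses onto a tree containing $F$, then $\mu(X^F)=2$.*

*Proof.* We attach a copy of the pin $G$ along each edge $e=ab$ of $F$ in turn.

**Attaching along an edge.** Choose a facet $\varphi=e*\{u_1,\dots,u_{d-1}\}$ and new vertices $u_d,\dots,u_{2d-2}$. Put
$$\sigma_i=\{u_i,\dots,u_{i+d-2}\},\qquad \omega_i=\sigma_i\cup\sigma_{i+1}.$$
For $i=1,\dots,d-1$, stack $u_{i+d-1}$ in the facet $e*\sigma_i$. Then take the connected sum with $G$ along $\varphi'=e*\sigma_d$, identifying the distinguished edge of $G$ with $e$.

The resulting sphere $X'$ consists of $X-\varphi$, the collapsible ball $A=G-\varphi'$, and a *shell* between them. The first two parts meet only in $e$. The shell consists of the proper faces of the simplices $e*\omega_i$, other than the $e*\sigma_i$. Its boundary is $\partial\varphi\cup\partial\varphi'$.

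**The excess.** Let $F'$ be the part of $F$ still to be treated, and let $S\supseteq F'$ spread in $X'$. Apply Lemma 10 at $\varphi'$, with $X_2=G$. Then $F'\subseteq S_1$. If $e\notin S_1$, then $e\in S_2$, so $\operatorname{ex}(S_2)\ge1$ because $G$ is a pin. In either case $S_1\cup\{e\}$ has excess at most $\operatorname{ex}(S)$.

Now undo the stackings in reverse order, each time contracting a seed at the stacked vertex. By Lemma 9(a) the set still spreads, and its excess does not grow. Thus $\operatorname{ex}(X',F')\ge\operatorname{ex}(X,F'\cup\{e\})$, and (1) follows by induction.

**The collapse.** The shell is endo-collapsible. Indeed, delete $b*\omega_1$ and remove the pairs $(b*\sigma_i,\,b*\omega_i)$ for $i=2,\dots,d-1$. The remaining simplices outside the boundary form pairs $(\rho,\,a*\rho)$, which we remove by decreasing dimension.

Suppose that $X$ minus a facet collapses onto a complex $Z$ containing $e$ but not $\varphi$. At the moment when $\varphi$ is deleted or collapsed, remove the interior of the shell instead, as in Lemma 7. The later steps are unaffected, since $A$ meets $X$ only in $e$. So $X'$ minus a facet collapses onto $Z\cup A$. No other edge of $F$ lies in $A$, so we can repeat the argument. Finally we obtain a tree with collapsible balls glued along the edges of $F$, and $(\ast)$ gives (2). ∎

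## 4 Inapproximability

We now reduce Edge Assignment to computing $\operatorname{ex}(X,F)$. The forest $F$ will connect almost all vertices. Each remaining component represents an edge of the instance, and the seed that attaches it decides which end holds that edge.

**Theorem 13.** *For every $d\ge3$ there is a $\delta>0$ such that, given a $d$-sphere $X$ with $n$ simplices, it is NP-hard to distinguish the following cases:*

- *$\mu(X)=2$;*
- *$\operatorname{ex}(X)\ge\delta n$, so that every Morse matching has at least $\delta n$ critical edges.*

### 4.1 Gadgets and obstructions

Let $\Gamma$ be an instance from Lemma 5, with $m$ vertices. Our way of placing $\Gamma$ in a $3$-sphere costs $O(m^2)$ simplices. We obtain a linear gap by placing $m$ parallel copies at the same asymptotic cost. The following lemma is proved in Appendix A.

**Lemma 14** (Host). *One can construct in polynomial time a $3$-sphere $X_1$ with $O(m^2)$ simplices, a set of vertices called terminals, a tree $T_1$ spanning all other vertices, and a set of facets $ow_1w_2w_3$ called sites, with the following properties.*

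- **(H1)** *In each site, $w_1$ and $w_3$ are terminals and the base $o$ is not. Every terminal lies in exactly two sites. The graph with the sites as vertices and the terminals as edges is a disjoint union of $m$ subdivisions of $\Gamma$.*
- **(H2)** *If each terminal is joined to the base of either of its sites, then these edges together with $T_1$ form a spreading tree.*

In a site with only two terminals, $w_2$ is a non-terminal and the site is a clause. In a variable site we name the terminals so that $w_1,w_2$ form the pair.

**Gates.** To install a *gate* $(ab\,|\,cd)$ in a facet $abcd$, take the connected sum along this facet with
$$\partial(abz)*\partial(cds),$$
where $z,s$ are new vertices. Put the edges $az$, $zb$ and $sd$ into $F$. The gate connects $a$ to $b$, but $abz$ is not a triangle, so $ab$ does not immediately become known. It has two properties.

- If one of $ac,ad,bc,bd$ is known, then $ab$ becomes known. For example, $ac$ gives $cz$, then $cb$, then $ab$.
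- If all edges of $abcd$ are known, then all edges of the gate become known. We obtain $cz$ and $dz$, then $sa,sb,sz$ from $sd$, and finally $sc$.

**Site gadgets.** In each site $ow_1w_2w_3$, take the connected sum with
$$\partial(o\,r\,w_2)*C_5,\qquad\text{where } C_5 \text{ is the cycle } w_1,p,y,q,w_3,$$
and $r,p,y,q$ are new vertices. Then install the following gates. They occupy distinct facets of this join.

| Site | Gates | Additional edge of $F$ |
|---|---|---|
| every site | $(or\mid yq)$ and $(rq\mid w_3o)$ | |
| variable, in addition | $(rp\mid w_1o)$ and $(py\mid w_2o)$ | |
| clause, in addition | $(rp\mid w_1w_2)$ | $py$ |

Call the resulting $3$-sphere $X_2$. It has $O(m^2)$ simplices and contains every triangle of $X_1$ and of the joins. Let $F$ consist of $T_1$ and the edges listed above.

The graph $F$ is a forest. Each terminal lies in its own component, either alone or together with vertices $s$ of gates $(rp\mid w_1w_2)$. All other vertices lie in one component, the *root*.

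**Stopping sets.** A nonempty set of edges is a *stopping set* if no triangle has exactly one edge in it. Every spreading set meets every stopping set, since the first edge of a stopping set to become known must be a seed.

We find stopping sets by colouring vertices. Call a gate $(ab\mid cd)$ *idle* if its vertex $z$ has a colour used nowhere else, and neither $a$ nor $b$ has the colour of $c$ or $d$.

**Lemma 15.** *Suppose that every edge of $F$ is monochromatic, except for the edges $az,zb$ of idle gates. Then the set $Z$ of bichromatic edges outside $F$ is empty or a stopping set.*

*Proof.* A triangle with no exceptional edge has zero, two or three bichromatic edges, and all of them lie in $Z$. A triangle containing an exceptional edge $az$ or $zb$ has third vertex $c$, $d$ or $s$, and $s$ has the colour of $d$. Its other two edges are thus bichromatic and not exceptional, so both lie in $Z$. ∎

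### 4.2 Correctness of the reduction

**Forward direction.** Suppose that $\operatorname{unsat}(\Gamma)=0$. We show that $\operatorname{ex}(X_2,F)=0$.

Assign the terminals so that every site is satisfied. Each clause selects one terminal that it holds. Each variable selects $w_3$, or both $w_1$ and $w_2$, among those it holds. For a selected terminal $w_i$, seed the edge $w_ir$ in that site, except that in a variable site we seed $w_2p$ instead of $w_2r$. For each unselected terminal, seed the edge to the base of one of its sites. Together with $F$, these edges form a spanning tree. It spreads in three stages.

*First, each site obtains $or$.* If $w_3$ is selected, then $w_3r$ gives $rq$, which gives $or$. Otherwise $rp$ and $py$ become known. In a variable site, $w_1r$ gives $rp$ and $w_2p$ gives $py$. In a clause site, the selected seed gives $rp$, and $py\in F$. The triangle $rpy$ then gives $ry$, which gives $or$.

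*Second, the host becomes known.* If $w_i$ is selected and $i\ne2$, the triangle $orw_i$ gives $ow_i$. If $w_2$ is selected, then $w_2p$ is a seed or follows from the triangle $rpw_2$. The triangles $orp$ and $opw_2$ then give $ow_2$. By (H2), all edges of $X_1$ become known.

*Third, each gadget becomes known.* The triangles $orw_1$ and $orw_3$ give $rw_1$ and $rw_3$, and the gates give $rp$ and $rq$. We obtain $op$ and $oq$, then $py$, then $oy$. Now all edges of the join at $o$ are known. Every other edge of the join spans a triangle with $o$, except $rw_2$, which follows from $rpw_2$. The remaining edges of the gates follow.

**Backward direction.** We show that
$$\operatorname{ex}(X_2,F)\ \ge\ \tfrac12\, m\cdot\operatorname{unsat}(\Gamma).\tag{1}$$
Let $S\supseteq F$ spread, and choose a spanning tree $T$ with $F\subseteq T\subseteq S$. Deleting the root vertices splits $T$ into *branches*. Each branch is a union of components of $F$, and is joined to the root by exactly one edge of $T$, its *stem*.

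A site *owns* a branch if the root end of the stem is one of the new vertices of that site's gadget. Such a branch contains a terminal of the site. Give each terminal to the owner of its branch if that owner is one of its two sites, and otherwise to either site.

Let $N$ be an unsatisfied site. We construct a stopping set $Z_N$ disjoint from $T$. Give the vertices $r,p,y,q$ of $N$ and the vertices $z$ of its gates distinct nonzero colours, except that $p$ and $y$ share a colour if $N$ is a clause. Give the vertex $s$ of $(or\mid yq)$ the colour of $q$. Give every other vertex of $X_2$ colour $0$. All gates of $N$ are now idle.

If $N$ owns no branch, keep this colouring. Otherwise, since $N$ is unsatisfied, it is a variable and owns exactly one branch $U$. This branch contains exactly one terminal $w$ of $N$, and $w\in\{w_1,w_2\}$. Let $wt$ be its stem, and let $(ab\mid wo)$ be the unique gate of $N$ containing $w$. The new neighbours of $w$ in $N$ are the vertices $a,b,z,s$ of this gate, and also $r,q$ if $w=w_2$. There are three cases.

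- If $t=s$, keep the colouring. Both $U$ and $s$ have colour $0$.
- If $t\in\{a,b,z\}$, give $a,b,z$ and all of $U$ one new colour. Among $r,p,y,q$, this merges only $r$ with $p$, or only $p$ with $y$. The other three gates of $N$ stay idle.
- If $w=w_2$ and $t\in\{r,q\}$, give $U$ the colour of $t$. This differs from the colours of $p$ and $y$, so all gates of $N$ stay idle.

In every case Lemma 15 applies. The resulting set $Z_N$ contains $or$, so it is a stopping set. Every edge of $T\setminus F$ lies within a branch or is a stem, and all these edges are monochromatic. Hence $Z_N\cap T=\emptyset$, so $Z_N$ contains an edge of $S\setminus T$.

Every edge of $Z_N$ has an end of nonzero colour. That end is a new root vertex of $N$ or lies in a branch owned by $N$. These vertex sets are disjoint for different sites, so an edge lies in at most two sets $Z_N$. Therefore at most $2|S\setminus T|=2\operatorname{ex}(S)$ sites are unsatisfied. By (H1) and Lemma 5, at least $m\cdot\operatorname{unsat}(\Gamma)$ sites are unsatisfied. This proves (1).

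### 4.3 Spheres, balls and other manifolds

To raise the dimension we use the following lemma, proved in Appendix B.

**Lemma 16.** *Fix $d\ge4$. From a $3$-sphere $X$ with $n$ simplices and a forest $F$, one can construct in polynomial time a $d$-sphere $Y$ with $O(n)$ simplices and a forest $F_Y$ such that $\operatorname{ex}(Y,F_Y)\ge\operatorname{ex}(X,F)$. If $\operatorname{ex}(X,F)=0$, then $Y$ minus a facet collapses onto a tree containing $F_Y$.*

*Proof of Theorem 13.* Apply Theorem 12 to $(X_2,F)$ if $d=3$, and to the pair obtained from it by Lemma 16 if $d\ge4$. The result is a $d$-sphere with $n=O(m^2)$ simplices. If $\operatorname{unsat}(\Gamma)=0$, the forward direction and Lemma 8(b) or Lemma 16 show that it has $\mu=2$. If $\operatorname{unsat}(\Gamma)\ge\varepsilon m$, then by (1) its excess is at least $\varepsilon m^2/2\ge\delta n$. ∎

**Corollary 17.** *Let $d\ge3$.*

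1. *Collapsibility of $d$-balls is NP-complete.*
2. *Deciding $\mu=2$ for $d$-spheres is NP-complete. In particular, so is local constructibility of $3$-spheres.*
3. *For every closed $d$-manifold $M$ there is a $c>0$ such that OMM on triangulations of $M$ is NP-hard to approximate within a factor $cn$.*
4. *Maximizing the number of matched simplices on $d$-spheres has no polynomial-time approximation scheme unless P = NP.*

*Proof.* A Morse matching certifies membership in NP. Items 2 and 4 follow directly from Theorem 13. For item 1, delete a facet $\varphi$ from the sphere $X$ of that theorem. If $\mu(X)=2$, then $X-\varphi$ is collapsible. Otherwise $\operatorname{ex}(X-\varphi)=\operatorname{ex}(X)\ge\delta n$, so it is not.

For item 3, take the connected sum of $X$ with a fixed triangulation of $M$ having $n_0$ simplices. If $\mu(X)=2$, a collapse of the subcomplex $X-\varphi$ gives a Morse matching of the sum with at most $n_0+1$ critical simplices. Otherwise the sum has excess at least $\delta n$, by Lemma 10. ∎

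## 5 Discussion

Table 1 compares our results with earlier ones. Together with the algorithm for surfaces [17], Corollary 17 gives a dichotomy for triangulations of a fixed closed manifold. In dimension at most $2$, OMM is solvable in linear time. In dimension at least $3$, no polynomial-time algorithm improves on the worst-case ratio of the empty matching by more than a constant factor, unless P = NP.

| Problem | Earlier hardness | This paper, for every $d\ge3$ |
|---|---|---|
| Minimizing critical simplices | ratio $n^{1-\varepsilon}$, arbitrary complexes [3] | ratio $\Omega(n)$, any fixed closed $d$-manifold |
| Maximizing matched simplices | no approximation scheme, $2$-complexes [3] | no approximation scheme, $d$-spheres |
| Collapsibility | $3$-complexes [23], also in $\mathbb R^3$ [21] | $d$-balls |

*Table 1. Hardness results for Morse matchings.*

**The role of knots.** A short complicated knot is the classical certificate that a ball is not collapsible. By Corollary 17, no family of certificates verifiable in polynomial time covers all non-collapsible $3$-balls, unless NP = coNP. Our reduction needs knots only to obtain one pin in each dimension. The rest of the difficulty lies in choosing a spanning tree.

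**Conclusion.** The practical success of Morse heuristics cannot be explained by the topology of the input alone. We close with three directions.

- **Geometric inputs.** Our complexes are abstract triangulations. Is collapsibility NP-hard for $3$-balls given with a linear embedding in $\mathbb R^3$?
- **Subdivided inputs.** Subdivision can destroy a pin. Does Theorem 13 hold for spheres that are barycentric subdivisions?
- **Other uses of pins.** Our reduction does not address the dependence on treewidth studied in [22]. Pinning is a local operation, so it may also be useful in reductions that must control width.

## A Host Details

We prove Lemma 14.

### A.1 Parallel copies of the graph

Let $P,Q$ be convex polygons with $2m$ sides each. Assign pairwise disjoint sides $P_v$ of $P$ to the variables, and pairwise disjoint sides $Q_c$ of $Q$ to the clauses. Parametrize each side by $[0,1]$.

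The boundary of $P\times Q$ is a CW $3$-sphere with a spreading tree. To obtain one, take a spanning path in one copy of $\partial P$ and in every copy of $\partial Q$. The polygons close up these paths, and the squares give the other edges.

For each edge $vc$ of $\Gamma$, insert two *walls* $P_v\times I_c$ and $I_v\times Q_c$. Here $I_c$ joins the centre of $Q$ to the midpoint of $Q_c$, and $I_v$ joins the centre of $P$ to the midpoint of $P_v$. The two or three walls in a prism $P_v\times Q$ or $P\times Q_c$ meet along its axis. The two walls of $vc$ meet the square $P_v\times Q_c$ in its two midlines, which divide it into four quadrants.

For each $\theta\in\{\frac1{3m},\dots,\frac m{3m}\}$ and each edge $vc$, draw three chords:

- $\{\theta\}\times I_c$, in the first wall;
- the segment from $(\theta,\frac12)$ to $(\frac12,\theta)$, in the square;
- $I_v\times\{\theta\}$, in the second wall.

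The chords with a given $\theta$ form a subdivision of $\Gamma$. Different values of $\theta$ give disjoint subdivisions.

All these changes are compositions of the operations in Lemma 9(b). The original complex has $O(m^2)$ incidences between edges and $2$-cells, and the walls add $O(m)$. Each chord adds $O(1)$, because its ends subdivide edges lying in at most three $2$-cells. Each incidence gives four tetrahedra of the barycentric subdivision $X_0$.

Thus $X_0$ is a simplicial $3$-sphere with $O(m^2)$ simplices and a spreading tree $T_0$. The subdivided chords form an induced subgraph $\Gamma'$ of $X_0$, consisting of $m$ disjoint subdivisions of $\Gamma$. It has no triangles, and its vertices of degree $3$ are at distance at least $6$ in $\Gamma'$.

### A.2 Terminals and sites

**Routing in links.** Let $v$ be a vertex of $\Gamma'$. If it has degree $2$, choose a path in its link between its two $\Gamma'$-neighbours. If it has degree $3$, choose a triangle $t_v$ in its link and three disjoint, possibly trivial, paths from the corners of $t_v$ to the three $\Gamma'$-neighbours. These exist by Menger's theorem, since the graph of a simplicial $2$-sphere is $3$-connected. *Mark* all edges from $v$ to vertices of the chosen paths.

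**Moving the tree.** For each marked edge $vx$ of $T_0$, stack a new vertex $u$ in a facet containing $vx$, and replace $vx$ in the tree by $vu$ and $ux$. The tree still spreads, as the triangle $vux$ gives $vx$. We choose this facet different from all facets $v'*t_{v'}$. This is possible because at most one of them contains $v$: its vertex $v'$ must be $v$ or a $\Gamma'$-neighbour of $v$. Afterwards no marked edge is in the tree, and all chosen paths and triangles are still in their links.

**Terminals.** Stellarly subdivide every marked edge, starting with the edges of $\Gamma'$. The new vertices are the terminals. No edge being subdivided lies in the link of a vertex of $\Gamma'$. For the edges of $\Gamma'$ this holds because $\Gamma'$ is induced and has no triangles. For the later edges it holds because no two vertices of $\Gamma'$ are adjacent any more. So the link of each $v\in\Gamma'$ changes only by renaming the vertices of its chosen paths, which become terminals.

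**Sites.** Each facet $v*t_v$ becomes a site with base $v$. For each edge $ww'$ of a chosen path at $v$, stack a new vertex $u$ in a facet containing $vww'$; no such facet is already a site. Declare $vwuw'$ a site with base $v$ and $w_2=u$, and add $uv$ to the tree. This defines $X_1$ and $T_1$.

A terminal on an edge $vv'$ of $\Gamma'$ lies in one site at $v$ and one at $v'$. Any other terminal lies in two sites with the same base. The graph of sites is obtained from $\Gamma'$ by subdividing edges, which gives (H1). Each terminal subdivides an edge outside the tree, and the bases of its sites are ends of that edge. Hence Lemma 9(b) gives (H2). ∎

## B Higher-Dimensional Details

Fix $d\ge4$. Both Lemma 16 and the construction of pins use a cellular version of Artin's spinning [2].

### B.1 Spinning a ball

Let $\sigma$ be a simplex with $d-2$ vertices, one of which is $s$. Let $D$ be the $(d-2)$-ball with the two facets $u*\sigma$ and $u'*\sigma$. We call its $d$ vertices *levels*. Put $\tau=u'*(\sigma\setminus s)$ and $H=\partial D-\tau$. Let $\Theta$ be the spanning tree formed by $u's$ and the edges from $u$ to $\sigma$. Then
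$$D\searrow H\searrow\Theta.$$
For the first collapse, remove $(\tau,u'*\sigma)$ and $(\sigma,u*\sigma)$. For the second, remove the pairs $(u'*\rho,\,u's*\rho)$ with $\emptyset\ne\rho\subsetneq\sigma\setminus s$, and then the pairs $(\rho,u*\rho)$ with $\rho\subsetneq\sigma$ and $|\rho|\ge2$, each by decreasing dimension.

Let $\lambda$ be the simplexwise affine function on $D$ that equals $1$ at $u,u'$ and $0$ on $\sigma$. It takes both values on $\tau$ and on every edge of $\Theta$.

Let $B$ be a CW $3$-ball whose cells are simplices and whose boundary is that of a tetrahedron. Its *spin* is the CW $d$-sphere
$$Y=\partial(B\times D)=(B\times\partial D)\cup(\partial B\times D).$$
Let $\psi$ be a simplexwise affine function on $B$ with values $0,1$ at the vertices. Write $B_\psi$ for $B$ cut along $\psi=\frac12$. For a subcomplex $Z\subseteq B\times D$, write $Z^\psi$ for $Z$ cut along $\psi=\lambda$. The latter cut creates no vertices, because $\psi-\lambda$ does not take both signs on any edge of $B\times D$.

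**Lemma 18.** *If $B_\psi$ is collapsible, then $Y^\psi$ minus a top cell collapses onto $(B\times\Theta)^\psi$.*

*Proof.* Let $v$ be a vertex of $\partial B$ and $f$ the opposite triangle. Put
$$Y_1=(B\times\partial D)\cup(v\times D),\qquad Y_2=(B\times H)\cup(v\times D).$$
Delete $f\times(u*\sigma)$ from $Y$, and collapse $f\times(u'*\sigma)$ through $f\times\sigma$. Then follow the collapse $\partial B-f\searrow v$ over $u*\sigma$, $u'*\sigma$ and $\sigma$ in turn. This leaves $Y_1$. We also have $Y_2\searrow B\times H\searrow B\times\Theta$. By Lemma 7, both collapses carry over to the cut complexes.

It remains to show $Y_1^\psi\searrow Y_2^\psi$. Slice at an interior point of $\tau$ where $\lambda=\frac12$. This identifies the poset of cells of $Y_1^\psi$ over the interior of $\tau$ with the face poset of $B_\psi$. A collapse $B_\psi\searrow v$ therefore removes all these cells except $v\times\tau$, as required. ∎

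*Proof of Lemma 16.* Let $B$ be $X$ minus a facet, and triangulate its spin $Y$ by pulling the vertices in a fixed order. Let $F_Y$ consist of a copy of $F$ at level $u$ and the trees $v\times\Theta$ for all vertices $v$ of $B$.

The projection $Y\to B$ is simplicial. It contracts $(d-1)f_0(B)=f_0(Y)-f_0(B)$ edges of $F_Y$, so Lemma 9(a) gives $\operatorname{ex}(Y,F_Y)\ge\operatorname{ex}(X,F)$.

If $T\supseteq F$ is a spreading tree, then $B\searrow T$ by Lemma 8(b). Apply Lemma 18 with $\psi=0$. Next collapse the cells over each positive-dimensional simplex of $B$ to level $u$, by decreasing dimension, and collapse that copy of $B$ onto $T$. This leaves a tree containing $F_Y$. Lemma 7 transfers the collapse to the triangulation. ∎

### B.2 Constructing the pin

We now prove Theorem 11 for $d\ge4$. We spin a ball containing many knotted edges on few vertices. Each knotted edge costs one seed, and we choose their number so that they use up exactly the seeds provided by the $d$ levels.

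**One knotted edge.** Let $M$ be the ball of Theorem 6(c), with knotted edge $ab$. Deleting the open star of $a$ from $\partial M$ leaves a disc. The cone over this disc with apex $a$ is a ball with boundary $\partial M$. Glue this cone to $M$ along $\partial M$. The result is a CW $3$-sphere $R$ whose cells are simplices. The cone contains a second edge from $a$ to $b$, which we call *plain*.

By Lemma 8(a), $M$ has a spreading tree, and this tree also spreads over the cone. By Lemma 8(b), $R$ minus any facet is collapsible.

**Many knotted edges.** Put $\ell=2d$. Let $J$ be the join of two cycles $x_1,\dots,x_\ell$ and $y_1,\dots,y_\ell$, with indices modulo $\ell$. The path $T_0=x_1y_1x_2y_2\cdots x_\ell y_\ell$ is a spreading tree. It gives all but one edge of each cycle, then all edges $x_jy_k$, and then the last two edges. Let $C\searrow T_0$ be the $2$-complex from Lemma 8(b).

Number the levels $0,\dots,d-1$ so that each $i>0$ has a unique $\Theta$-neighbour $i'<i$. For $i=1,\dots,d-1$, put
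$$e(x_j,i)=x_jy_{j+2i-1},\qquad e(y_j,i)=x_{j-2i}\,y_j.$$
Together with the edges of $T_0$, this lists every edge $x_jy_k$ exactly once, except for $x_1y_\ell$.

For each of these $\ell^2-1$ edges $e=x_jy_k$, attach a copy of $R$ along $e$ as in Theorem 12, using the facet $x_jx_{j+1}y_ky_{k+1}$. Identify $a$ with $x_j$, $b$ with $y_k$, and the plain edge with $e$. Write $A_e$ for the attached copy of $R$ minus a facet, and $M_e\subseteq A_e$ for the copy of $M$. Delete the one unused facet of $J$, and call the resulting ball $B$. The collapse in the proof of Theorem 12 gives
$$B\searrow Q:=C\cup\bigcup_e A_e.$$

Let $\psi$ equal $1$ at $y_1,\dots,y_\ell$ and $0$ at all other vertices of $B$. Let $K\subset B$ consist of the knotted edges and $x_1y_\ell$. It is a simple graph isomorphic to $K_{\ell,\ell}$.

**The triangulation.** Let $Y$ be the spin of $B$, and let $K'$ be the subcomplex of $Y^\psi$ lying over $K$. Since $K$ is simple, $K'$ is a polytopal complex. It has $2\ell d=\ell^2$ vertices.

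Triangulate $K'$ by pulling its vertices. Then cone every other positive-dimensional cell of $Y^\psi$ from a new interior point, by increasing dimension. Call the result $G$. Each simplex of $G$ is the join of a possibly empty simplex of $K'$ with the centres of a chain of cells, so it is determined by its vertices. Hence $G$ is a simplicial $d$-sphere. On each cell of $Y^\psi$ it is a pulling triangulation, in which the centres are pulled first, by decreasing dimension. So Lemma 7 applies.

### B.3 The pin has two critical simplices

By Lemmas 7 and 18, it suffices to show that $B_\psi$ and $(Q\times\Theta)^\psi$ are collapsible.

**The cut ball.** By Lemma 8(b), applied after adding one $3$-cell, we need only a spreading tree of $B_\psi$. Call the half of a cut edge at its end with $\psi=0$ its *lower half*. The cut $2$-skeleton of $J$ has a spreading tree by Lemma 9(b). We extend it over each attachment with one seed per new vertex.

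The part of $M_e$ with $\psi\le\frac12$ is $M_e$ with the vertex $b$ truncated. Seed a spanning tree of the truncation disc, which spreads over that disc. Also seed a spreading tree of $M_e$, using lower halves for its edges at $b$. Together these form a spreading tree of the truncated ball, which meets $J$ only in $a$. Finally, seed the lower half of each cut edge in the interior of the shell.

The graph of $\partial M$ remains connected when $a$ and $b$ are deleted. So all cone edges $ac$ with $c\ne b$ become known. Both halves of the plain edge are known from $J$, so a cone triangle $abc$ gives the upper half of $bc$. The link of $b$ in $M_e$ is connected, so all upper halves at $b$ follow. Each interior edge of the shell spans a triangle with $a$ whose other edges lie on the boundary of the shell, so these edges follow too. Last come the remaining chords of cut triangles.

**The product.** Over each open cell of $Q$, the cells of $(Q\times\Theta)^\psi$ are arranged like those of a subdivision of the tree $\Theta$. The complex contains a *horizontal* copy of $Q$ at each level, and a *diagonal* copy $\{\psi=\lambda\}$ over each edge of $\Theta$. Choose one of these copies for each attachment edge $e$:

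- for $e\in T_0$, the horizontal copy at level $0$;
- for $e=e(v,i)$ with $\psi(v)=\lambda(i)$, the diagonal copy over $ii'$;
- for $e=e(v,i)$ with $\psi(v)\ne\lambda(i)$, the horizontal copy at level $i$.

Let $\hat e\subset\hat A_e$ be the images of $e\subset A_e$ in the chosen copy. Go through the cells of $A_e$ outside the closed edge $e$ by decreasing dimension, and collapse the tree over each onto the chosen copy. This leaves $(C\times\Theta)^\psi$ with the collapsible complexes $\hat A_e$ glued along the edges $\hat e$. By $(\ast)$, it remains to collapse $(C\times\Theta)^\psi$ onto a tree containing all these edges.

Treat the prisms over $ii'$ for $i=d-1,\dots,1$. Assume $\lambda(i)=0$; the other case exchanges the roles of the $x_j$ and the $y_j$. Collapse onto level $i'$ the cells over the triangles of $C$, and then those over the edges not of the form $e(v,i)$. What remains of the prism is its base, the vertical edges, and the squares over the edges $e(v,i)$.

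The square over $xy$ is cut by the diagonal from $(x,i)$ to $(y,i')$. Its lower triangle contains the vertical edge at $x$. Its upper triangle contains the vertical edge at $y$ and the horizontal edge at level $i$. Collapse as follows.

1. For each $e(x,i)$, remove the upper triangle through its horizontal edge.
2. For each $e(y,i)$, remove the upper triangle through the vertical edge at $y$, and then the lower triangle through the diagonal.
3. For each $e(x,i)$, remove the lower triangle through the vertical edge at $x$.

Now each $(x,i)$ is attached to level $i'$ by the chosen diagonal of $e(x,i)$. Each $(y,i)$ is attached to some $(x,i)$ by the chosen horizontal edge of $e(y,i)$. After all prisms have been treated, collapse $C$ onto $T_0$ at level $0$. The result is a tree consisting exactly of the edges $\hat e$. Thus $\mu(G)=2$.

### B.4 Spreading trees avoid $K'$

All degrees of $K$ are even. So linking number with $K$ modulo $2$, taken in the $3$-sphere containing $B$, defines a double cover $\widetilde B\to B$ branched along $K$. Pull it back along the projection $G\to B$. We obtain a connected cell complex $\widetilde G$ with an involution. Simplices of $K'$ have one lift, which is fixed pointwise, and all other simplices have two. We use coefficients in $\mathbb F_3$, and call a cochain or class *odd* if the involution negates it.

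The preimage $\widetilde M_e$ is the double branched cover of a ball along a trefoil arc. It is therefore the lens space $L(3,1)$ minus an open ball, and
$$H^1(\widetilde M_e,\partial\widetilde M_e)\longrightarrow H^1(\widetilde M_e)$$
is an isomorphism of one-dimensional spaces. These classes are odd, because invariant classes come from the contractible quotient $M_e$.

Extension by zero gives an odd class on $\widetilde B$ that is nonzero on $\widetilde M_e$ and zero on every other $\widetilde M_{e'}$. These $\ell^2-1$ classes are independent. They stay independent on $\widetilde G$, because each level gives a section of $\widetilde G\to\widetilde B$.

The odd $0$-cochains on $\widetilde G$ form a space of dimension $f_0(G)-\ell^2$. The coboundary map is injective on this space, since $\widetilde G$ is connected and an odd constant is zero. So the odd $1$-cocycles form a space of dimension at least
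$$(\ell^2-1)+(f_0(G)-\ell^2)=f_0(G)-1.$$

Let $S$ spread in $G$. A cocycle that vanishes on two edges of a triangle vanishes on the third. Hence an odd cocycle that vanishes on all lifts of $S$ is zero. This vanishing imposes one linear condition for each seed outside $K'$. It imposes none for seeds in $K'$, where every odd cochain vanishes. Therefore $S$ has at least $f_0(G)-1$ edges outside $K'$.

In particular, no spreading tree contains an edge of $K'$. So $G$, together with any edge of $K'$, is a pin. This completes the proof of Theorem 11. ∎
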